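\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\U{\mathcal U}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\Y{\mathcal Y}
\def\Ran{\mathcal R}
\def\Sol{\mathcal S}
\def\T{\mathbb T}
\def\conv{\mathrm{conv}}
\def\prof{\mathrm{prof}}
\def\res{{\upharpoonright}}
\def\conc{{}^\frown}
\begin{document}
\title{Ramsey theorems modulo analytic ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that no tall analytic ideal is Ramsey, answering a question of Hru\v s\'ak, Meza-Alc\'antara, Th\"ummel and Uzc\'ategui. This follows from a dichotomy proposed by Hru\v s\'ak: an analytic ideal extends to an $F_\sigma$ ideal or has a restriction Kat\v etov above the ideal of convergent sequences.

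We also prove that every finite colouring of pairs of clopen sets of measure $1/2$ has a homogeneous family which no finite set of points pierces, and that this fails for triples. Hence the random graph ideal is not Kat\v etov below the Solecki ideal, which answers another question of Hru\v s\'ak. One step of the proof for pairs adapts an argument with large sets used for trees with a successor operation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Ramsey's theorem produces an infinite homogeneous set, and many results of infinite combinatorics make this set large in some stronger sense. An ideal on a countable set provides such a sense: the large sets are those outside the ideal. Mathias~\cite{Mat} showed that a tall analytic ideal is never selective. Hru\v s\'ak, Meza-Alc\'antara, Th\"ummel and Uzc\'ategui~\cite{HMTU} studied the weaker requirement that every colouring of the pairs of a large set has a large homogeneous subset. They proved that no tall $F_\sigma$ ideal satisfies it, constructed a tall co-analytic ideal which does, and asked whether there is a Borel one.

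In this paper we show that there is not even an analytic one. We obtain this from a dichotomy which Hru\v s\'ak~\cite{Hru11,Hru17} asked about for Borel ideals and proved when the quotient algebra is proper. Kwela~\cite{Kwe} showed that the dichotomy fails unless one may restrict the ideal to a large set. Our theorem says that, up to such a restriction, the random graph ideal is the least tall analytic ideal in the Kat\v etov order. Without restrictions there is no minimal one, by a result of Greb\'ik and Hru\v s\'ak~\cite{GH}. Hru\v s\'ak~\cite{Hru11,Hru17} also asked whether the random graph ideal lies below the Solecki ideal~\cite{Sol} itself, and we prove that it does not. To our knowledge all three questions were open.

Our argument with large sets in Section~\ref{sec:sol} follows the work of Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Zucker~\cite{BCD} on trees with a successor operation. They derive a one-step pigeonhole principle for words from two properties, decomposition and duplication, and turn it into an infinite Ramsey theorem by means of large sets. To apply it they build one tree carrying all enumerations of a structure, at the price of unbounded branching, and sort its subsets by embedding type. Their theorem concerns finitely branching trees and does not control frequencies of letters. For the dichotomy we build a tree carrying all witnesses of membership in the ideal. For the Solecki ideal we use steps loosely resembling decomposition and duplication to prove a pigeonhole principle which does control frequencies, and then argue with large sets.

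\subsection{Ideals and the Kat\v etov order}
An \emph{ideal} $\I$ on a countably infinite set is a family of subsets which is closed under subsets and finite unions, contains all finite sets, and does not contain the whole set. Sets outside $\I$ are \emph{positive}. For a positive set $X$ we put $\I\res X=\{A\in\I:A\subseteq X\}$. An ideal is \emph{tall} if every infinite set has an infinite subset in it. Topological notions refer to the identification of subsets with points of the Cantor space. We write $A\subseteq^*B$ if $A\setminus B$ is finite, and $[n]=\{1,\dots,n\}$.

We put $\J\leq_K\I$ if there is a map $g$ from the underlying set of $\I$ to that of $\J$ such that $g^{-1}[A]\in\I$ for every $A\in\J$. The \emph{random graph ideal} $\Ran$ is generated by the cliques and independent sets of the Rado graph. The ideal $\conv$ on $\mathbb Q\cap[0,1]$ is generated by the ranges of sequences which converge in $[0,1]$.

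\begin{definition}[Ramsey ideal]
An ideal is \emph{Ramsey} if for every positive set $X$, every $2$-colouring of $[X]^2$ has a positive homogeneous set.
\end{definition}

\subsection{Dichotomy for analytic ideals}
A map $f\colon X\to2^\omega$ \emph{converges on} an infinite set $H\subseteq X$ if each coordinate of $f$ is constant on all but finitely many elements of $H$.

\begin{theorem}\label{thm:dich}
Every analytic ideal $\I$ on $\omega$ satisfies at least one of the following.
\begin{enumerate}
\item $\I$ is contained in an $F_\sigma$ ideal.
\item There are a positive set $X$ and a map $f\colon X\to 2^\omega$ which converges on no positive subset of $X$. In particular, $\conv\leq_K\I\res X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ramsey}
No tall analytic ideal is Ramsey. Equivalently, every tall analytic ideal $\I$ has a positive set $X$ with $\Ran\leq_K\I\res X$.
\end{theorem}
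By the example in~\cite{HMTU}, ``analytic'' cannot be replaced by ``co-analytic'' in Theorem~\ref{thm:ramsey}.

\subsection{Ramsey theorem for the Solecki ideal}
Let $\mu$ be the usual measure on $2^\omega$ and let $\Omega$ be the countable set of clopen sets of measure $1/2$. A set of points \emph{pierces} a family if it meets each of its members. The \emph{Solecki ideal} $\Sol$ consists of the subsets of $\Omega$ pierced by a finite set. It is a tall $F_\sigma$ ideal.

\begin{theorem}\label{thm:sol}
Let $n\geq1$ and $r\geq2$. Every $r$-colouring of $[\Omega]^n$ has an $\Sol$-positive homogeneous set if and only if $n\leq2$. In particular, $\Ran\not\leq_K\Sol$.
\end{theorem}

Section~\ref{sec:basic} collects the basic tools. Theorems~\ref{thm:dich} and~\ref{thm:ramsey} are proved in Section~\ref{sec:dich}, and Theorem~\ref{thm:sol} in Section~\ref{sec:sol}. These two sections are independent of each other. Section~\ref{sec:app} contains applications, including the finite version of Hru\v s\'ak's last question.

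\section{Colourings, rules and games}\label{sec:basic}
\subsection{Colourings and the Kat\v etov order}
The following facts are standard~\cite{HMTU}.
\begin{observation}\label{obs:kat}
Let $\I$ be an ideal on $\omega$.
\begin{enumerate}[label=(\roman*)]
\item $\Ran\leq_K\I$ if and only if some $2$-colouring of pairs has all its homogeneous sets in $\I$.
\item If $f\colon\omega\to2^\omega$ converges on no positive set, then $\conv\leq_K\I$ and $\Ran\leq_K\I$.
\end{enumerate}
\end{observation}
\begin{proof}
(i) Given such a colouring, embed the graph formed by one colour into the Rado graph. Conversely, if $g$ witnesses $\Ran\leq_K\I$, colour $\{x,y\}$ according to whether $g(x)$ and $g(y)$ are adjacent.

(ii) View $2^\omega$ as a subset of $[0,1]$ and choose distinct rationals $g(x)\in[0,1]$ with $|g(x)-f(x)|\to0$. Then $g$ witnesses $\conv\leq_K\I$. Next, colour $x<y$ according to whether $f(x)\leq f(y)$. On an infinite homogeneous set $f$ is monotone and thus converges, so (i) applies.
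\end{proof}

\subsection{Safe rules}
Until the end of Section~\ref{sec:dich} we fix an analytic ideal $\I$ on $\omega$.

\begin{definition}[Rule]
A \emph{rule} is a map $B$ assigning a subset of $\omega$ to every finite sequence of finite subsets of $\omega$. A sequence $(F_n)_{n\in\omega}$ of finite sets \emph{obeys} $B$ if $F_n\subseteq B(F_0,\dots,F_{n-1})$ for every $n$. For a family $\F$ of finite sets, $B$ is \emph{$\F$-safe} if the union of every sequence of members of $\F$ obeying $B$ is in $\I$. It is \emph{safe} if this holds for $\F=[\omega]^{<\omega}$.
\end{definition}

\begin{observation}\label{obs:safe}
If $B$ is safe and $H\subseteq^*B(\bar F)$ for every $\bar F$, then $H\in\I$.
\end{observation}
\begin{proof}
Choose $0=m_0<m_1<\cdots$ so that $H\setminus[0,m_{j+1})\subseteq B(\bar F)$ for every sequence $\bar F$ of at most $j$ subsets of $[0,m_j)$. Put $H_j=H\cap[m_j,m_{j+1})$. Both $(H_1,H_3,\dots)$ and $(H_2,H_4,\dots)$ obey $B$, and $H_0$ is finite.
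\end{proof}

\subsection{Games with witnesses}
Let $D\subseteq2^\omega$ be the set of sequences with infinitely many ones. As $D$ is homeomorphic to $\omega^\omega$, we can fix a continuous surjection $\Phi\colon D\to\I$. We call $w$ a \emph{witness} for $\Phi(w)$.

All our games have the following form. In round $n$, Alice plays a bit $w_n$ together with some further object, and Bob's reply includes a finite set $F_n$. Alice wins if
\[
w=(w_n)_{n\in\omega}\in D\quad\text{and}\quad\textstyle\bigcup_nF_n\subseteq\Phi(w).
\]
In that case $\bigcup_nF_n\in\I$. The winning condition is $G_\delta$. Borel games with moves from an arbitrary set are determined~\cite[Theorem 20.5]{Kec}, so one of the players has a winning strategy.

The next lemma uses the standard unfolding of the filter games of Laflamme and Leary~\cite{LL}.

\begin{lemma}\label{lem:filter}
Let $\U$ be a non-principal ultrafilter on $\omega$ and let $\F$ be $[\omega]^{<\omega}$ or $[\omega]^1$. Then one of the following holds.
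\begin{enumerate}[label=(\alph*)]
\item There is an $\F$-safe rule with values in $\U$.
\item There are families $\Y_j\subseteq\F$, $j\in\omega$, such that every member of $\U$ includes a member of each $\Y_j$, while for every $A\in\I$ there is $j$ such that $A$ includes no member of $\Y_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let Alice play a bit and a set $B_n\in\U$, and let Bob reply with $F_n\in\F$, $F_n\subseteq B_n$. A winning strategy for Alice gives (a), if we let the rule take the value $\omega$ on illegal sequences.

Suppose that Bob has a winning strategy. We build a countable set of positions consistent with it, starting from the empty position. For a position $p$ in this set and a bit $d$, let $\Y_{p,d}$ consist of Bob's replies to the moves $(d,B)$, $B\in\U$. For each $F\in\Y_{p,d}$ fix one move producing it and add the resulting position to the set.

Every $B\in\U$ includes a member of $\Y_{p,d}$, namely the reply to $(d,B)$. If $A\in\I$ included a member of every $\Y_{p,d}$, Alice could play the bits of a witness for $A$ and use the fixed moves to keep all replies inside $A$. She would win, which is impossible. So (b) holds.
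\end{proof}

Part (ii) of the following corollary can also be read off Louveau's Ramsey theorem for ultrafilters~\cite{Lou}.
\begin{corollary}\label{cor:filter}
Let $\U$ be a non-principal ultrafilter on $\omega$.
\begin{enumerate}[label=(\roman*)]
\item If $\I$ is not contained in an $F_\sigma$ ideal, then there are $B_0\supseteq B_1\supseteq\cdots$ in $\U$ such that $H\in\I$ whenever $H\subseteq^*B_k$ for all $k$.
\item If $\I$ is tall, then there is an $[\omega]^1$-safe rule with values in $\U$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Suppose that (b) holds for $\F=[\omega]^{<\omega}$. Let $K_j$ consist of the sets including no member of $\Y_j$. Each $K_j$ is compact, closed under subsets and disjoint from $\U$, and $\I\subseteq\bigcup_jK_j$. Finite unions of members of $\bigcup_jK_j$ form an $F_\sigma$ family which is still disjoint from $\U$. It is therefore an $F_\sigma$ ideal containing $\I$, a contradiction. So (a) holds. Enumerate the values of the rule, let $B_k$ be the intersection of the first $k+1$ of them, and apply Observation~\ref{obs:safe}.

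(ii) Suppose that (b) holds for $\F=[\omega]^1$. Each $Y_j=\bigcup\Y_j$ meets all members of $\U$ and hence belongs to $\U$. So there is an infinite $H$ with $H\subseteq^*Y_j$ for all $j$. An infinite subset of $H$ lying in $\I$ meets every $Y_j$, contrary to (b).
\end{proof}

\section{Proof of the dichotomy}\label{sec:dich}
\subsection{Cutting and choosing}
Assume that $\I$ is not contained in an $F_\sigma$ ideal. We use a version with witnesses of the cut-and-choose games of~\cite{Hru11,HMTU}. In round $n$, Alice plays a bit and a partition of $\omega$ into finitely many pieces. Bob picks a piece $P_n$ such that $P_0\cap\dots\cap P_n$ is infinite, and a finite set $F_n\subseteq P_0\cap\dots\cap P_n$.

\begin{lemma}\label{lem:alice}
If Alice has a winning strategy, then Theorem~\ref{thm:dich}(2) holds with $X=\omega$.
\end{lemma}
\begin{proof}
Bob has countably many replies to each move, so the strategy uses only countably many pieces. Enumerate them as $C_0,C_1,\dots$, and put $f(x)_i=1$ if and only if $x\in C_i$.

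Let $f$ converge on $H$. Every partition used by the strategy then has a piece $P$ with $H\subseteq^*P$. Consider the play in which Alice follows the strategy, while Bob always picks this piece and plays $F_0,\dots,F_{n-1}$. Put $B(F_0,\dots,F_{n-1})=P_0\cap\dots\cap P_n$ if his moves are legal, and $B(F_0,\dots,F_{n-1})=\omega$ otherwise. A sequence obeying $B$ gives a legal run, which Alice wins. Thus $B$ is safe, and $H\in\I$ by Observation~\ref{obs:safe}.
\end{proof}

From now on assume that Bob has a winning strategy $\tau$. Positions are always consistent with $\tau$ and have Alice to move.

\begin{lemma}[One-step pigeonhole]\label{lem:ultra}
For every position $p$ and bit $d$ there is a non-principal ultrafilter $\U_{p,d}$ with the following property. For every $B\in\U_{p,d}$, Alice has a move at $p$ with bit $d$ to which $\tau$ replies with a piece included in $B$.
\end{lemma}
\begin{proof}
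Call $B$ \emph{avoided} if there is no such move. Finite sets and subsets of avoided sets are avoided. Finitely many avoided sets cannot cover $\omega$, since Alice could otherwise play a partition into avoided sets. Take an ultrafilter containing the complement of every avoided set.
\end{proof}

\subsection{Tree of all witnesses}
Let $\T=(2\times\omega)^{<\omega}$, ordered by end-extension $\sqsubseteq$. We attach a position $p_t$ and a finite set $F_t$ to every node $t$. The root gets the empty position and the empty set.

\begin{definition}[Successor operation]
Suppose that $p_s$ is defined and let $d$ be a bit. Let $(B^{s,d}_k)_{k\in\omega}$ be given by Corollary~\ref{cor:filter}(i) for $\U_{p_s,d}$. For $t=s\conc(d,k)$, let Alice make a move at $p_s$ with bit $d$ to which $\tau$ replies with a piece included in $B^{s,d}_k$. Let $p_t$ be the resulting position and $F_t$ the finite set in this reply.
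\end{definition}
Bob never leaves a piece he has picked, so
\begin{equation}\label{eq:cone}
F_t\subseteq B^{s,d}_k\quad\text{whenever }s\conc(d,k)\sqsubseteq t.
\end{equation}
Only two types of subsets of $\T$ will matter.

\begin{lemma}[Branches and fans]\label{lem:types}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $w\in D$ and $(k_n)_{n\in\omega}\in\omega^\omega$. The union of the sets $F_t$ along the branch $((w_n,k_n))_{n\in\omega}$ is not included in $\Phi(w)$.
\item Let $s\in\T$ and $H\subseteq\omega$. Suppose that each $x\in H$ is assigned a node $t(x)$ properly extending $s$ with $x\in F_{t(x)}$. If each immediate successor of $s$ lies below $t(x)$ for only finitely many $x$, then $H\in\I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The branch in (i) describes a run consistent with $\tau$ in which Alice plays $w$, and she loses it. For (ii), let $H_d$ consist of those $x\in H$ for which $t(x)$ extends $s\conc(d,k)$ for some $k$. For each $m$, all but finitely many $x\in H_d$ have $k\geq m$. So $H_d\subseteq^*B^{s,d}_m$ by~\eqref{eq:cone}. Hence $H_0$ and $H_1$ are in $\I$, and so is their union $H$.
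\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Assume that (1) fails. By determinacy and Lemma~\ref{lem:alice}, we may assume that Bob has a winning strategy and construct the tree above. For a tree $W\subseteq\omega^{<\omega}$, let $\hat W$ be the set of those $t\in\T$ whose second coordinates form a member of $W$. Put
\[
X_W=\bigcup_{t\in\hat W}F_t .
\]
Suppose that $W$ has an infinite branch $(k_n)_{n\in\omega}$. Then $((w_n,k_n))_{n\in\omega}$ is a branch of $\hat W$ for \emph{every} $w\in D$. By Lemma~\ref{lem:types}(i), $X_W$ differs from every $\Phi(w)$, so it is positive.

Thus $\{W:X_W\in\I\}$ consists of well-founded trees. This set is analytic, because $W\mapsto X_W$ is Borel. The set of all well-founded trees is not analytic~\cite[Theorem 27.1]{Kec}. Consequently, there is a well-founded $W$ for which $X=X_W$ is positive. Note that $\hat W$ is well-founded too.

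For $x\in X$ choose $t(x)\in\hat W$ with $x\in F_{t(x)}$. Let $f(x)\in2^{\T}\cong2^\omega$ be the characteristic function of the set of initial segments of $t(x)$. Suppose that $f$ converges on $H\subseteq X$. The nodes which lie below $t(x)$ for all but finitely many $x\in H$ form a chain in $\hat W$ containing the root. This chain is finite; let $s$ be its last node.

By convergence, each immediate successor of $s$ lies below $t(x)$ for only finitely many $x\in H$. Also, only finitely many $x$ have $t(x)=s$, because $F_s$ is finite. So Lemma~\ref{lem:types}(ii) applies to a cofinite subset of $H$, and $H\in\I$. This proves (2), the last sentence of which follows from Observation~\ref{obs:kat}.
\end{proof}

\subsection{Ramsey ideals}
\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
The two formulations are equivalent by Observation~\ref{obs:kat}(i). Let $\I$ be tall and analytic. If Theorem~\ref{thm:dich}(2) holds, we are done by Observation~\ref{obs:kat}(ii).

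Otherwise $\I$ is contained in an $F_\sigma$ ideal $\J$. Write $\J=\bigcup_nK_n$ with each $K_n$ compact and closed under subsets. Let $\U$ be an ultrafilter disjoint from $\J$, and let $B$ be the rule from Corollary~\ref{cor:filter}(ii). Recursively choose non-empty finite sets $F_n$, each lying above the previous ones, such that
\begin{enumerate}
\item $F_n\subseteq B(\bar F)$ for every sequence $\bar F$ of at most $n$ singletons from $F_0\cup\dots\cup F_{n-1}$, and
\item $F_n\notin K_n$.
\end{enumerate}
This is possible: the available points form a member of $\U$, which lies outside the closed set $K_n$, and so do its long finite initial segments.

By the second condition, $X=\bigcup_nF_n$ is not in $\J$, so it is positive. Colour a pair from $X$ according to whether it lies within a single $F_n$. An infinite homogeneous set $\{x_0<x_1<\cdots\}$ meets each $F_n$ at most once. By the first condition $(\{x_i\})_{i\in\omega}$ obeys $B$, so this set is in $\I$.
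\end{proof}

\section{Proof of the Ramsey theorem for the Solecki ideal}\label{sec:sol}
\subsection{Profiles}
A \emph{profile} on a finite set $V$ is a probability distribution with rational values on the subsets $Y$ of $V$. Its \emph{marginal} on $U\subseteq V$ is the law of $Y\cap U$. Marginals of signed measures, and marginals along injections into $V$, are defined in the same way. A profile is \emph{full} if every subset has positive probability.

For rational $\theta\in(0,1]$, the profile $T_\theta P$ is obtained by sampling from $P$ and keeping each element independently with probability $\theta$. This operation commutes with marginals, and $T_\theta T_{\theta'}=T_{\theta\theta'}$.

A profile on $[b]$, $b\geq2$, is \emph{balanced} if $\Pr(i\in Y)$ and $\Pr(\{i,j\}\subseteq Y)$ are positive and do not depend on $i\neq j$. The main work is the following proposition, which we prove in Section~\ref{sec:pigeon}.

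\begin{prop}[Pigeonhole for profiles]\label{prop:pigeon}
Let $P$ be a balanced profile on $[b]$, let $r\geq1$, and let $\theta\in(0,1)$ be rational. There are a finite set $V$, a profile $R$ on $V$, and a family of injections $[b]\to V$, called \emph{blocks}, such that:
\begin{enumerate}
\item the blocks cover $V$, and $R$ has marginal $T_\theta P$ along each of them;
\item every $r$-colouring of $[V]^2$ is constant on the pairs of some block.
\end{enumerate}
\end{prop}

\begin{corollary}\label{cor:pierce}
For all $t,r\geq1$ and $\alpha<1$ there are a finite probability space and events $S_1,\dots,S_m$ of probability greater than $\alpha$ with the following property. Every $r$-colouring of the pairs from $[m]$ has a homogeneous set $Z$ such that no $t$ points pierce $\{S_v:v\in Z\}$.
\end{corollary}
\begin{proof}
Choose a prime $q$ and a rational $\theta<1$ with $\theta(1-1/q)>\alpha$. Identify $[b]$ with the set of linear hyperplanes of $\mathbb F_q^{t+1}$. Let $P$ be the law of the set of hyperplanes missing a uniformly random vector. It is balanced, with the two probabilities equal to $1-1/q$ and $(1-1/q)^2$. Any $t$ vectors lie in a common hyperplane, so no $t$ sets from the support of $T_\theta P$ cover $[b]$.

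Apply Proposition~\ref{prop:pigeon} and identify $V$ with $[m]$. Take the support of $R$ as the space, put $S_v=\{Y:v\in Y\}$, and let $Z$ be the range of a monochromatic block.
\end{proof}
We can pull the events back along a continuous map from $2^\omega$ whose fibres have nearly the prescribed measures. So the corollary also holds with clopen sets $S_v\subseteq2^\omega$ satisfying $\mu(S_v)>\alpha$.

\subsection{Large sets}
Fix an $r$-colouring $\chi$ of $[\Omega]^2$.
\begin{definition}[Large sets]
A \emph{region} is a clopen set of measure greater than $1/2$. A set $\A\subseteq\Omega$ is \emph{large on} a region $G$ if every region $G'\subseteq G$ includes infinitely many members of $\A$.
\end{definition}
The set $\Omega$ is large on $2^\omega$. Largeness survives shrinking the region and removing finitely many members.

\begin{observation}\label{obs:large}
If $\A$ is large on $G$ and is split into finitely many parts, then some part is large on some region $G'\subseteq G$.
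\end{observation}
\begin{proof}
Otherwise we can shrink $G$ once for each part and reach a region including only finitely many members of $\A$.
\end{proof}

\begin{lemma}[Pigeonhole for large sets]\label{lem:large}
Let $\A$ be large on a region $G$ and let $t\geq1$. There are a finite $\F\subseteq\A$ not pierced by $t$ points, a set $\A'\subseteq\A\setminus\F$ large on some region, and a colour $i$ such that $\chi(\{U,U'\})=i$ for all distinct $U\in\F$ and $U'\in\F\cup\A'$.
\end{lemma}
\begin{proof}
Take clopen sets $S_1,\dots,S_m$ from Corollary~\ref{cor:pierce} for $t+1$, $r$ and $\alpha=3/2-\mu(G)$. Each $G\cap S_v$ is a region. We choose $\A_v$ and $U_v$ for $v=1,\dots,m$ in turn. By Observation~\ref{obs:large}, there is $\A_v\subseteq\A\setminus\{U_1,\dots,U_{v-1}\}$, large on a region inside $G\cap S_v$, on which $\chi(\{U_u,\cdot\})$ is constant for every $u<v$. Pick $U_v\in\A_v$ with $U_v\subseteq S_v$.

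Colour $\{u,v\}$ by $\chi(\{U_u,U_v\})$. We obtain a homogeneous set $Z$, of colour $i$ say, such that no $t+1$ points pierce $\{U_v:v\in Z\}$. Put $z=\max Z$, $\F=\{U_v:v\in Z\setminus\{z\}\}$ and $\A'=\A_z$. One point pierces $\{U_z\}$, so no $t$ points pierce $\F$. For $U\in\F$ and $U'\in\A'$ we have $\chi(\{U,U'\})=\chi(\{U,U_z\})=i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
The case $n=1$ holds because $\Sol$ is an ideal. For $n=2$, start with $\Omega$ and apply Lemma~\ref{lem:large} for $t=1,2,\dots$, each time inside the large set produced by the previous step. We get finite families $\F_t$ and colours $i_t$. Some colour $i$ occurs infinitely often, and $\bigcup\{\F_t:i_t=i\}$ is homogeneous and not pierced by a finite set. By Observation~\ref{obs:kat}(i), $\Ran\not\leq_K\Sol$.

Now let $n=3$. Enumerate $\Omega$ as $W_0,W_1,\dots$, let $\B_i$ be the finite algebra generated by $W_0,\dots,W_i$, and put $\varepsilon_i=1/(i+2)$. Call a triple of indices $i<j<k$ \emph{tame} if, for every $C\in\B_i$,
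\[
\mu(C\cap W_k)\geq\varepsilon_i\quad\text{implies}\quad\mu(C\cap W_j\cap W_k)\geq\varepsilon_j .
\]
Colour triples according to whether they are tame.

Every infinite set of indices contains a tame triple. Otherwise fix its least element $i$. By Ramsey's theorem, a single $C\in\B_i$ violates the implication for all pairs $j<k$ from an infinite subset. This gives infinitely many sets of measure at least $\varepsilon_i$ whose pairwise intersections have measure tending to $0$, which is impossible.

So all triples of an infinite homogeneous set $i_0<i_1<\cdots$ are tame. Put $C_0=2^\omega$ and $C_\ell=W_{i_1}\cap\dots\cap W_{i_\ell}\in\B_{i_\ell}$. We claim that $\mu(C_\ell\cap W_{i_k})\geq\varepsilon_{i_\ell}$ for all $k>\ell$. This is clear for $\ell=0$, and the induction step is the tameness of $(i_\ell,i_{\ell+1},i_k)$. By compactness the sets $W_{i_\ell}$, $\ell\geq1$, have a common point. Hence every homogeneous set is in $\Sol$. For $n>3$, colour an $n$-set by its first three members.
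\end{proof}

\subsection{Duplication and decomposition}
A \emph{word} is an element of $\{0,1\}^N$. A family $w=(w_v)_{v\in Q}$ of words has $N$ \emph{columns} $\{v:w_v(\ell)=1\}$, $\ell\in[N]$. We write $\prof(w)$ for the law of a uniformly random column. For a profile $\rho$ on $Q$, we write $\rho^N$ for the law of a family whose columns are independent samples from $\rho$.

The next lemma is a known form of reverse hypercontractivity~\cite{Bor,MOS}. We include a proof by the standard entropy coupling argument.

\begin{lemma}\label{lem:rev}
For every $\eta>0$ there is $K\geq1$ with the following property. Let $\lambda$ be a product of $N$ distributions on $\{0,1\}^2$, each with all four values at least $\eta$. Regard $\lambda$ as the law of a pair of words, with marginals $\lambda'$ and $\lambda''$. Then $\lambda(A\times B)\geq(\lambda'(A)\lambda''(B))^K$ for all $A,B\subseteq\{0,1\}^N$.
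\end{lemma}
\begin{proof}
Write $\mathrm{KL}$ for relative entropy. Consider one factor $\kappa$, whose two bits have means $p$ and $q$. We claim that any two bits with means $p+x$ and $q+y$ have a coupling $\nu$ with
\[
\mathrm{KL}(\nu\|\kappa)\leq K\bigl(\mathrm{KL}(p+x\|p)+\mathrm{KL}(q+y\|q)\bigr).
\]
By Pinsker's inequality the bracket is at least $2(x^2+y^2)$. If $|x|+|y|\leq\eta$, obtain $\nu$ from $\kappa$ by moving mass $x$ from $00$ to $10$ and mass $y$ from $00$ to $01$. The $\chi^2$ bound gives $\mathrm{KL}(\nu\|\kappa)\leq3(x^2+y^2)/\eta$. Otherwise the bracket is at least $\eta^2$, and every coupling has $\mathrm{KL}(\nu\|\kappa)\leq\log(1/\eta)$. This proves the claim, with $K$ depending only on $\eta$.

Let $A$ and $B$ be non-empty, and condition $\lambda'$ on $A$ and $\lambda''$ on $B$. Couple these two laws letter by letter, applying the claim to the law of the next letter of each word given its own past. The resulting law $\nu$ is concentrated on $A\times B$. The chain rule gives
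\[
-\log\lambda(A\times B)\leq\mathrm{KL}(\nu\|\lambda)\leq-K\log\bigl(\lambda'(A)\lambda''(B)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}[One step]\label{lem:step}
Let $u\neq v\in Q$. Let $\rho$ be a full profile on $Q$, and let $\rho'$ be a profile with the same marginals on $Q\setminus\{u\}$ and on $Q\setminus\{v\}$. There is $C$ such that
\[
\rho^N(\A\cap\B)\geq(\rho')^N(\A\cap\B)^C
\]
for all $N$, all events $\A$ not depending on $w_v$, and all events $\B$ not depending on $w_u$.
\end{lemma}
\begin{proof}
Condition on the words outside $\{u,v\}$, which have the same law under both profiles. Let $g$ be the conditional probability of $\A\cap\B$ under $(\rho')^N$. The conditional probabilities of $\A$ and of $\B$ are the same under both profiles, so they are at least $g$. By Lemma~\ref{lem:rev} with $\eta=\min\rho$, the conditional probability of $\A\cap\B$ under $\rho^N$ is at least $g^{2K}$. Take expectations and use Jensen's inequality.
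\end{proof}

For $Y\subseteq Q$ put $d_Y=\sum_{Z\subseteq Y}(-1)^{|Y\setminus Z|}\delta_Z$, where $\delta_Z$ is the point mass at $Z$. By triangularity, the $d_Y$ form a basis of the space of signed measures on the subsets of $Q$. The marginal of $d_Y$ on $U$ is $d_Y$ if $Y\subseteq U$, and zero otherwise.

Let $\Gamma$ be a bipartite graph on $Q$ with non-empty left and right sides. Call $Y\subseteq Q$ \emph{trivial} if it is empty, a singleton or an edge. Every non-trivial set contains two non-adjacent vertices. Let $\pi$ be a full symmetric profile on a two-element set. A profile on $Q$ is \emph{compatible} if it has marginal $\pi$ on every edge and the one-point marginal of $\pi$ on every vertex.

For a set $\F$ of ordered pairs of words, let $E_\Gamma(\F)$ be the event that every edge, read from left to right, carries a member of $\F$, and that every left (right) vertex carries the first (second) word of some member of $\F$.

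\begin{lemma}\label{lem:count}
For every full compatible profile $\rho$ there is $C$ such that $\rho^N(E_\Gamma(\F))\geq\pi^N(\F)^C$ for all $N$ and $\F$.
\end{lemma}
\begin{proof}
Call a profile \emph{robust} if it satisfies the conclusion. If $u$ and $v$ are distinct and non-adjacent, then $E_\Gamma(\F)$ has the form $\A\cap\B$ required by Lemma~\ref{lem:step}.

\emph{Duplication.} We first show that every complete bipartite graph has a full, compatible and robust profile. For a single edge take $\pi$. Given such a profile on one complete bipartite graph, add a twin $v'$ of a vertex $v$. Let $\rho'$ give $v'$ the same letter as $v$. It is robust, because the probability of the event is unchanged. Let $\rho''$ instead make $v$ and $v'$ conditionally independent copies of each other, given the remaining vertices. Then $\rho''$ is full and compatible, and it agrees with $\rho'$ after deleting either twin. By Lemma~\ref{lem:step} it is robust.

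Deleting edges only enlarges the event. So $\Gamma$ has a full, compatible and robust profile $\rho_0$.

\emph{Decomposition.} The marginals of $\rho-\rho_0$ on trivial sets vanish, so $\rho-\rho_0=\sum c_Yd_Y$ with all $Y$ non-trivial. Pass from $\rho_0$ to $\rho$ in $m$ rounds, in each round adding the terms $(c_Y/m)d_Y$ one at a time. For large $m$ all intermediate measures are close to the segment from $\rho_0$ to $\rho$, so they are full profiles. Choose non-adjacent $u,v\in Y$. Adding a multiple of $d_Y$ changes neither the marginal on $Q\setminus\{u\}$ nor that on $Q\setminus\{v\}$. By Lemma~\ref{lem:step}, each of these finitely many steps preserves robustness.
\end{proof}

\subsection{Pigeonhole for profiles}\label{sec:pigeon}
We combine Lemma~\ref{lem:count} with the partite construction of Ne\v set\v ril and R\"odl~\cite{NR}. Fix $P$, $b$ and $r$ as in Proposition~\ref{prop:pigeon}, and choose $M$ with $M\longrightarrow(b)^2_r$.

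\begin{definition}[Picture]
A \emph{picture} is a finite set $V$ with a map $p\colon V\to[M]$ and a family of \emph{blocks} $\beta\colon[b]\to V$. We require that the blocks cover $V$, that each $p\circ\beta$ is strictly increasing, and that every $b$-subset of $[M]$ is the range of some $p\circ\beta$. An \emph{edge} is a pair of vertices in a common block. An \emph{embedding} of pictures is an injection which preserves $p$ and sends blocks to blocks. A \emph{$\theta$-realisation} is a profile on $V$ with marginal $T_\theta P$ along every block.
\end{definition}

\begin{lemma}\label{lem:partite}
Let $\Pi$ be a picture with a $\theta$-realisation, let $0<\theta'<\theta$ be rational, and let $i<j$ be in $[M]$. There is a picture $\Pi'$ with a $\theta'$-realisation such that, for every $r$-colouring of the pairs of $\Pi'$, some embedding $\Pi\to\Pi'$ sends all edges between $p^{-1}(i)$ and $p^{-1}(j)$ to pairs of one colour.
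\end{lemma}
\begin{proof}
Let $\Gamma$ be the bipartite graph of edges on $Q=p^{-1}[\{i,j\}]$, with left side $p^{-1}(i)$. Every block meets $Q$ in a trivial set. Let $\pi$ be the common two-point marginal of $T_{\theta'}P$; it is full and symmetric. We regard signed measures on the subsets of $Q$ also as signed measures on the subsets of $V$.

\emph{A full marginal.} Applying $T_{\theta'/\theta}$ to the given realisation yields a $\theta'$-realisation $R_1$. It gives positive probability to every trivial set, because $P$ is balanced and $\theta'/\theta<1$. Expand $\sum\{\delta_Y:Y\subseteq Q\text{ non-trivial}\}$ in the basis $(d_Y)$, and let $\Delta$ be the sum of the terms with non-trivial index. The omitted terms are supported on trivial sets, so $\Delta(Y)=1$ for non-trivial $Y\subseteq Q$. Moreover, $\Delta$ has zero marginal along every block.

For small rational $\eta>0$, the measure $R_2=R_1+\eta\Delta$ is therefore a $\theta'$-realisation with
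\[
\gamma=\min\{R_2(Y):Y\subseteq Q\}>0.
\]
Its marginal $\rho$ on $Q$ is full and compatible.

\emph{Good families.} Call a family $w=(w_v)_{v\in Q}$ of words of length $N$ \emph{good} if $\prof(w)$ is compatible and $|\prof(w)(Y)-\rho(Y)|<\gamma$ for all $Y\subseteq Q$. Every subset of $Q$ then occurs as a column, so the words $w_v$ are distinct.

Let $N$ be a multiple of the denominators of $\pi$, and let $\F_0$ be the set of pairs of words with profile exactly $\pi$. This is the most likely of at most $(N+1)^4$ possible profiles, so $\pi^N(\F_0)\geq(N+1)^{-4}$. Hence every $r$-colouring of $\F_0$ has a colour class $\F$ with
\[
\rho^N(E_\Gamma(\F))\geq\bigl(r(N+1)^4\bigr)^{-C},
\]
where $C$ comes from Lemma~\ref{lem:count}. Every $w\in E_\Gamma(\F)$ has a compatible profile. By Hoeffding's inequality, the second condition of goodness fails with probability at most $2^{|Q|+1}e^{-2\gamma^2N}$. Fix $N$ for which this is less than the lower bound above. Then every $r$-colouring of $\F_0$ admits a good family all of whose edges carry pairs of one colour.

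\emph{The new picture.} For each good $w$ take a copy of $\Pi$ and rename each $v\in Q$ as $(p(v),w_v)$. Let $\Pi'$ be the union of these copies, with vertices of the same name identified and all other vertices kept distinct. Its blocks are the blocks of the copies. A colouring of the pairs of $\Pi'$ colours $(x,y)\in\F_0$ by the colour of $\{(i,x),(j,y)\}$, or arbitrarily if these are not both vertices. The previous paragraph gives the required embedding.

\emph{The new realisation.} For good $w$ put $R_w=R_2+(\prof(w)-\rho)$. This is non-negative by the choice of $\gamma$, and its marginal on $Q$ is $\prof(w)$. It is a $\theta'$-realisation of $\Pi$, because $\prof(w)-\rho$ has zero marginal on trivial sets.

Sample a subset of $\Pi'$ as follows. Choose $\ell\in[N]$ uniformly, and include a vertex $(i,x)$ or $(j,x)$ if and only if $x(\ell)=1$. The trace on the copy of $Q$ indexed by $w$ has law $\prof(w)$. Then, independently for each $w$, sample the remaining vertices of that copy from $R_w$ conditioned on this trace. The copy indexed by $w$ has marginal $R_w$, so this is a $\theta'$-realisation of $\Pi'$.
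\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pigeon}]
Let $\Pi_0$ consist of disjoint blocks, one over each $b$-subset of $[M]$. Independent samples from $P$ give it a $1$-realisation. Enumerate the pairs from $[M]$ as $e_1,\dots,e_s$ and choose rationals $1=\theta_0>\dots>\theta_s=\theta$. Obtain $\Pi_k$, with a $\theta_k$-realisation, from $\Pi_{k-1}$ by Lemma~\ref{lem:partite} for the pair $e_k$.

Given a colouring of the pairs of $\Pi_s$, compose the embeddings provided by the lemma for $k=s,\dots,1$. This yields a copy of $\Pi_0$ in which the colour of an edge depends only on its image under $p$. By the choice of $M$, one of its blocks is monochromatic.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Characterisation of analytic Ramsey ideals}
An analytic ideal can be Ramsey only for the obvious reason.
\begin{corollary}
An analytic ideal is Ramsey if and only if every positive set has an infinite subset all of whose infinite subsets are positive.
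\end{corollary}
\begin{proof}
The condition is sufficient by Ramsey's theorem. If it fails for a positive set $X$, then $\I\res X$ is a tall analytic ideal. By Theorem~\ref{thm:ramsey} it is not Ramsey, and neither is $\I$.
\end{proof}

\subsection{Problems of Holmsen, Hru\v s\'ak and Rold\'an-Pensado}
Holmsen, Hru\v s\'ak and Rold\'an-Pensado asked whether every $2$-colouring of the pairs of $\alpha n$-subsets of $[n]$ has a homogeneous family which needs many points to pierce it; see~\cite{HMPSZ}. They asked in particular about homogeneous triples of $k$-sets with empty intersection when $n=2k-1$. Such triples were found for $n=7k/3$ by Heath, McCourt, Parker, Schwieder and Zerbib~\cite{HMPSZ}, and for $n=2k+1$ by Araujo~\cite{Ara}. Proposition~\ref{prop:pigeon} answers both questions.

\begin{corollary}
Fix $\alpha<1$ and $t,r\geq1$. If $n$ is large enough and $1\leq k\leq\alpha n$, then every $r$-colouring of the pairs of $k$-subsets of $[n]$ has a homogeneous family not pierced by $t$ points. If $\alpha<2/3$, it also has a homogeneous triple with empty intersection.
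\end{corollary}
\begin{proof}
Take the events $S_v$ from Corollary~\ref{cor:pierce}. Pull them back along a map from $[n]$ whose fibres have nearly the prescribed proportions. For large $n$ each preimage has more than $\alpha n$ elements, so we can choose distinct $k$-sets inside the preimages. Points piercing these $k$-sets give points piercing the corresponding events.

For the second statement, define the events in the same way from the uniform distribution $P$ on the $2$-subsets of $[3]$ and a rational $\theta<1$ with $2\theta/3>\alpha$. The three events of a block have empty intersection.
\end{proof}
The constant $2/3$ is optimal, since any three subsets of $[n]$ of size greater than $2n/3$ have a common point.

\end{document}
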